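\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\dpos}{d_{\mathrm{pos}}}
\newcommand{\dneg}{d_{\mathrm{neg}}}
\newcommand{\cfast}{c_{\mathrm{fast}}}
\newcommand{\Poi}{\mathrm{Poisson}}

\begin{document}

\title{Exact Thresholds for Separate Decoding of Items \\ in Noisy Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
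\maketitle

\begin{abstract}
In non-adaptive group testing, a separate decoder classifies each item using only the test outcomes and that item's column of the test matrix. Scarlett and Cevher showed that for Bernoulli designs with no noise or symmetric noise, such decoders come within a factor $\log 2$ of capacity for partial recovery. They asked for converse bounds that concern the error probability and go beyond Bernoulli designs. We determine the exact threshold of separate decoding over all designs with i.i.d.~columns, the column distribution being arbitrary. The result includes a strong converse, and it holds for every noise channel with finite output acting on the noiseless outcome, every sparsity exponent, and both exact and partial recovery. The factor $\log 2$ turns out to be avoidable: for partial recovery, a rule that thresholds a sum of $O(\log p)$ table entries, where $p$ is the number of items, achieves capacity. For noiseless exact recovery of $k = \Theta(p^{\theta})$ defectives, the threshold is $\max\{k\log_2 p,\, k \log k/(\log 2)^2\}$ tests, which equals the optimum over all non-adaptive designs and all decoders when $\theta \ge \log 2$.
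\end{abstract}

\section{Introduction} \label{sec:intro}

Group testing seeks an unknown set $S \subset \{1,\dotsc,p\}$ of $k$ defective items by testing pools of items. A noiseless test reports whether its pool meets $S$. We consider non-adaptive testing, where the $n$ pools are fixed in advance and form the rows of a matrix $\Xv \in \{0,1\}^{n \times p}$. The outcomes form a vector $\Yv$.

Malyutov and Mateev \cite{Mal80} proposed to classify item $j$ from $\Yv$ and the column $\Xv_j$ alone. Scarlett and Cevher \cite{Sca18} analyzed this {\em separate decoding of items} for $k = \Theta(p^\theta)$ and matrices with i.i.d.~Bernoulli entries. When outcomes are flipped with probability $\rho$, they showed that $\frac{k\log(p/k)}{(\log 2)(\log 2 - H_2(\rho))}(1+o(1))$ tests suffice for partial recovery.\footnote{Logarithms are natural unless a base is shown. We write $H$ and $D(\cdot\|\cdot)$ for entropy and KL divergence, and $H_2$ and $D_2$ for their binary versions.} This exceeds the capacity bound by a factor $1/\log 2$. Their bound for exact recovery has the same gap as $\theta \to 0$, and a larger one for $\theta > 0$. Their converse is limited to Bernoulli designs and to the mean number of errors, and they posed the removal of each limitation as an open problem.

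In this paper, we let the columns follow an arbitrary distribution on $\{0,1\}^n$, and we find the number of tests that separate decoding then requires.

\subsection{Problem Setup} \label{sec:setup}

The set $S$ is uniform among the sets of size $k = \Theta(p^{\theta})$, where $\theta \in (0,1)$. Given $(S,\Xv)$, the outcomes are independent, and a test with $m$ defectives has an outcome with law $W_m$ on a finite alphabet $\Yc$. We assume that the laws $W_0,W_1,\dotsc$ do not depend on $p$, are not all equal, and converge as $m \to \infty$. The decoder knows these laws and $k$.

We call the model {\em binary-input} if $W_m = W_1$ for all $m \ge 1$, i.e., if the noiseless outcome is sent through a noisy channel. This class contains the noiseless model, as well as symmetric, one-sided and erasure noise. Dilution and threshold testing are examples of the general model that are not binary-input.

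An estimate $\hat S$ is {\em successful} if $|\hat S \setminus S| \le \dpos$ and $|S \setminus \hat S| \le \dneg$, and $\pe$ is the probability that it is not. We describe the two integer budgets by exponents $a \in [0,\theta]$ and $b \in (0,1]$:
\begin{equation}
    \frac{k}{\dneg+1} = p^{a+o(1)}, \qquad \frac{p}{\dpos+1} = p^{b+o(1)}. \label{eq:ab}
\end{equation}
Exact recovery has $(a,b) = (\theta,1)$. The other criteria of \cite{Sca18} allow $k^{1-o(1)}$ false positives only, false negatives only, or both. They have $(a,b) = (\theta,1-\theta)$, $(0,1)$ and $(0,1-\theta)$, respectively. We refer to the last one as {\em partial recovery}.

\subsection{Separate Decoding of Items} \label{sec:separate}

As in \cite{Sca18}, a {\em separate decoder} is a family of $\{0,1\}$-valued functions $\phi_j$, with
\begin{equation}
    \hat S = \{ j : \phi_j(\Xv_j,\Yv) = 1 \}. \label{eq:separate}
\end{equation}
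We say that the items of $\hat S$ are {\em accepted}. For a fixed matrix, \eqref{eq:separate} is no restriction at all, since the whole matrix can be built into $\phi_j$. The notion has content only when the other columns are unknown to $\phi_j$.

We therefore consider designs whose {\em columns are i.i.d.~with an arbitrary law $Q$ on $\{0,1\}^n$}. The functions $\phi_j$ may depend on $Q$. This covers the Bernoulli, constant column weight and near-constant column weight designs, and spatially coupled designs in which items choose their positions independently. Our converse bounds are uniform in $Q$, so they also apply if $Q$ is drawn at random and revealed to the decoder. We often identify a column with the set of tests that it contains.

\subsection{Related Work} \label{sec:related}

{\bf Information-theoretic limits.} For noiseless exact recovery, the optimal number of non-adaptive tests is asymptotic to $\max\big\{\frac{1-\theta}{\log 2},\frac{\theta}{(\log 2)^2}\big\}k\log p$ \cite{Coj20}. McMorrow and Scarlett \cite{McM25} found the noiseless optimum under one-sided errors. With symmetric noise, partial recovery is possible at capacity \cite{Sca16}, and the exact recovery thresholds of the standard random designs are known \cite{Che24,Coj24}. Threshold testing is studied in \cite{Hof26}.

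{\bf Efficient joint decoding.} Spatially coupled designs admit polynomial-time decoders that are optimal without noise \cite{Coj20}. For binary channels, they achieve capacity for partial recovery, and the constant column weight threshold for exact recovery \cite{Coj24}; see \cite{Coj26} for threshold testing. These decoders use the whole matrix.

{\bf Separate decoding of items.} Besides \cite{Mal80,Sca18}, the COMP algorithm and its noisy version \cite{Cha11} are separate decoders. Their best known guarantees use (near-)constant column weights \cite{Joh19,Geb22}, giving $k\log p/(\log 2)^2$ tests in the noiseless case. For designs with independent entries, Laarhoven \cite{Laa15} computed the capacities of separate decoding in several models, and found the factor $\log 2$ in the noiseless case. We are not aware of an earlier separate decoder, on a design with i.i.d.~columns, that has been shown to beat this factor.

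{\bf Techniques.} Our block code adapts the spatial coupling and the subsequent local test of \cite{Coj20,Coj24}. Hashing to short labels, and the cost $k\log\frac1\varepsilon$ of a false positive rate $\varepsilon$, come from approximate membership testing \cite{Car78}. Splitting items among small bundles of tests is standard in fast group testing \cite{Lee19}, and concatenation with a shared inner codebook is used in unsourced random access \cite{Fen21}. Our converse uses changes of measure in the style of \cite{Ver94,Sca16}. The use of correlation inequalities for arbitrary designs follows \cite{Mez11,Ald19,Coj20}; see \cite{Hin24} for a noisy converse when $k = \Theta(p)$.

\subsection{Contributions} \label{sec:contributions}

For $\nu > 0$ and $s \in (0,1)$, let $N \sim \Poi(\nu)$ and $Y \sim W_N$, and define
\begin{equation}
    I(\nu) = I(N;Y), \qquad \psi(\nu,s) = -\log \EE\sum_{y} W_{N+1}(y)^{1-s}W_N(y)^s, \qquad w(s) = (1-s)a + sb.
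\end{equation}
Under our assumptions, $I$ and $\psi$ are positive and finite. The function $I$ is continuous and vanishes as $\nu \to 0$ and $\nu \to \infty$, so it has a maximum $C$. For binary-input models, $C$ is the Shannon capacity of the channel $(W_0,W_1)$. Our results involve the two constants
\begin{equation}
    c^* = \inf_{\nu,s} \max\bigg\{ \frac{b}{I(\nu)}, \frac{w(s)}{\nu\psi(\nu,s)} \bigg\}, \qquad
    \cfast = \inf_{\nu,s} \frac{w(s)}{\min\{ sI(\nu), \nu\psi(\nu,s) \}}. \label{eq:cstar}
\end{equation}
In $\cfast$, we restrict to $s \le \frac12$ if the model is not binary-input. We prove the following.
\begin{itemize}
    \item {\bf Exact threshold.} For every binary-input model and all $\theta,a,b$, with $\dneg = o(k)$, the threshold of separate decoding is $c^* k\log p$. Above it, a polynomial-time separate decoder has $\pe \to 0$ (Theorem \ref{thm:ach}). Below it, $\pe \to 1$ for every column law and every separate decoder (Theorem \ref{thm:strong}). This answers both converse questions of \cite{Sca18} for designs with i.i.d.~columns.
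    \item {\bf Capacity in logarithmic time.} Above $\cfast k \log p$ tests, each item can be decoded by adding $O(\log p)$ entries of a table of constant size (Theorem \ref{thm:fast}). When $a = 0$ we have $\cfast = b/C$. This removes the factor $\log 2$ from the guarantees of \cite{Sca18}, for partial recovery at every $\theta$ and for exact recovery as $\theta \to 0$.
    \item {\bf General models.} For every model, $b/C$ is the optimal constant for $\pe \to 0$ whenever $a/b$ is small enough (Corollary \ref{cor:general} and Theorem \ref{thm:weak}). This covers partial recovery at every $\theta$, and exact recovery on an interval $\theta \in (0,\theta_0)$. We also show that the strong converse can fail if the model is not binary-input.
\end{itemize}
Table \ref{tab:noiseless} compares the bounds in the noiseless case. Section \ref{sec:ach} gives the achievability results, and Section \ref{sec:conv} gives the converse results.

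\begin{table}[h]
\centering
\caption{Noiseless exact recovery: asymptotic number of tests divided by $k \log p$. \label{tab:noiseless}}
\begin{tabular}{l|ccc}
 & $\theta \to 0$ & $\theta = 1/2$ & $\theta = 3/4$ \\ \hline
Separate decoding, Bernoulli design \cite{Sca18} & 2.08 & 4.91 & 5.76 \\
COMP, near-constant column weight \cite{Joh19} & 2.08 & 2.08 & 2.08 \\
Separate decoding in $O(\log p)$ time per item ($\cfast$) & 1.44 & 1.76 & 1.92 \\
Optimal separate decoding ($c^*$) & 1.44 & 1.44 & 1.56 \\
Optimal joint decoding \cite{Coj20} & 1.44 & 1.04 & 1.56
\end{tabular}
\end{table}

\section{Achievability Results} \label{sec:ach}

We group the tests into small blocks. Each item joins a random block, and within it uses a random word from a fixed codebook. The outcomes of a block nearly determine which words its defectives used, although not which items used them. An item can therefore be tested almost as if the other defectives were known. With blocks of polylogarithmic size this gives $c^*$, and with many independent blocks of constant size it gives $\cfast$.

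\subsection{Additional Notation}

Fix $\nu > 0$. For $\tau \ge 0$, let $W_m^{\tau} = \EE[W_{m+Z}]$ with $Z \sim \Poi(\tau)$. This is the outcome law of a test with $m$ known defectives and an unknown load of mean $\tau$. Define
\begin{equation}
    g_\tau(m,y) = \log\frac{W^\tau_{m+1}(y)}{W^\tau_m(y)},
\end{equation}
and for $\tau \le \nu$, let $D_\tau = \EE\, D(W^\tau_{A+1} \| W^\tau_A)$ with $A \sim \Poi(\nu - \tau)$. The following lemma is proved in Appendix \ref{app:chain}.

\begin{lem} \label{lem:chain} {\em (Chain rule)}
    (i) $I(\nu) = \int_0^\nu D_\tau \,\mathrm{d}\tau$. (ii) $\nu\psi(\nu,s) > sI(\nu)$ for all sufficiently small $s > 0$.
\end{lem}

\subsection{Initial Bound for a Single Stage}

A {\em stage} consists of $B$ disjoint blocks of $n_0$ tests each, and a codebook $\Cc \subset \{0,1\}^{n_0}$ of distinct non-zero words. Every item independently picks a uniform block and a uniform word, and joins the tests of that block indicated by that word. The columns are thus i.i.d., and a column determines its block and word. For a given item, let $\Dc$ be the event that some other item, which is defective, picks the same block and word.

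\begin{thm} \label{thm:block} {\em (Single stage)}
    Fix a model, $\nu > 0$, $s \in (0,1)$, $R \in (0,I(\nu)/\nu)$ and $\epsilon > 0$, and write $\psi = \psi(\nu,s)$. Let $\Delta$ be a sufficiently large integer, let $K = \nu\Delta^4$, and let $k \ge K^2$. Then there is a stage with
    \begin{equation}
        B = \lceil k/K \rceil, \qquad n_0 \le (1+\epsilon)K\Delta/\nu, \qquad |\Cc| \le 2Ke^{R\Delta},
    \end{equation}
    and a score $\Lambda$, depending only on an item's word and the outcomes of its block, such that given $S$, every item has $\PP[\Dc] \le e^{-R\Delta}$ and
    \begin{align}
        \EE\big[ e^{(1-s)\Lambda} \one_{\Dc^c} \big] &\le e^{-(\psi - \epsilon)\Delta} \quad \text{if it is non-defective,} \label{eq:mgf0} \\
        \EE\big[ e^{-s\Lambda} \one_{\Dc^c} \big] &\le e^{-(\psi - \epsilon)\Delta} \quad \text{if it is defective.} \label{eq:mgf1}
    \end{align}
    For binary-input models, \eqref{eq:mgf1} holds without the indicator. After $O(|\Cc|\Delta)$ operations on the outcomes of a block, each score in that block takes $O(\Delta)$ operations, counting an evaluation of $g_\tau$ as one operation.
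\end{thm}
\begin{proof}
    We draw the codebook at random, bound the expectations on average, and fix the codebook at the end. Asymptotic notation in this proof refers to $\Delta \to \infty$, and is uniform in $k \ge K^2$.

    {\em Step 1: Smoothing.} Let the decoder replace each outcome in a block, independently with a small probability, by a uniform symbol. We regard these random choices as part of the codebook. The resulting model is binary-input if the original one is. By bounded convergence, $I(\nu)$ and $\psi$ change by as little as we wish. We may therefore assume that $W_m(y) \ge e^{-\Gamma}$ for a constant $\Gamma$. Then $|g_\tau| \le \Gamma$, and $D_\tau$ is continuous on $[0,\nu]$.

    {\em Step 2: The codebook.} Define $\delta > 0$ by $R + 6\delta = I(\nu)/\nu$. The power series $e^{\tau}(W_1^\tau - W_0^\tau) = \sum_m \frac{\tau^m}{m!}(W_{m+1} - W_m)$ is not identically zero. Hence there are $\nu_0 > 0$ and an integer $\kappa \ge 1$ with $\kappa D(W_1^{\nu_0}\|W_0^{\nu_0}) \ge I(\nu)/\nu$.

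    Let $\mu = \nu\Delta^2$. The words are indexed by {\em labels}, which form $\Delta^2$ {\em classes} of $\lceil \mu e^{R\Delta} \rceil$ labels each. The tests of a block are divided into layers of two kinds:
    \begin{itemize}
        \item There are $\Delta^2$ {\em ring layers} of $\Delta^3$ tests each. Class $t \in \{1,\dotsc,\Delta^2\}$ uses the ring layers $t,\dotsc,t+\Delta-1$, modulo $\Delta^2$.
        \item Each class $t \le \Delta$ also uses $\kappa\Delta$ {\em seed layers} of its own, with $\lceil \mu/\nu_0 \rceil$ tests each.
    \end{itemize}
    The word of a label contains one uniformly random test from each layer used by its class, all choices being independent. Thus $n_0 = \Delta^5 + O(\Delta^4)$. There are between $Ke^{R\Delta}$ and $2Ke^{R\Delta}$ labels, so the union bound gives $\PP[\Dc] \le e^{-R\Delta}$.

    {\em Step 3: The score.} Write $Y_i$ for the outcome of test $i$ in the block. We first define an ideal statistic $\Sigma(x)$ for each label $x$. If $x$ has class $t \le \Delta$, then $\Sigma(x)$ is the sum of $g_{\nu_0}(0,Y_i)$ over its seed tests. If $t > \Delta$, then
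    \begin{equation}
        \Sigma(x) = \sum_{r=0}^{\Delta-1} g_{\tau_r}(A_{i_r},Y_{i_r}), \qquad \tau_r = \frac{\nu(r+1)}{\Delta},
    \end{equation}
    where $i_r$ is the test of $x$ in ring layer $t+r$, and $A_{i_r}$ is the number of defectives in that test from the classes $t+r-\Delta+1,\dotsc,t-1$.

    The decoder builds a list $\Lc$ by going through the classes in increasing order. It computes $\hat\Sigma(x)$ in the same way as $\Sigma(x)$, but with the labels already listed in place of the defectives. It lists $x$ if $\hat\Sigma(x) \ge (R+3\delta)\Delta$. Finally, an item with label $x$ receives the score
    \begin{equation}
        \Lambda = \sum_{i} g_0(\hat N_i, Y_i), \label{eq:score}
    \end{equation}
    where $i$ runs over the $\Delta$ ring tests of $x$, and $\hat N_i$ counts the labels in $\Lc \setminus \{x\}$ whose words contain $i$.

    {\em Step 4: Four unlikely events.} Consider the block of the given item. A label is {\em used} if a defective in this block picked it. Fix a positive integer $J$. We show that the events (a)--(d) below have total probability at most $e^{-c_0J\Delta}$ for large $\Delta$, where $c_0 > 0$ does not depend on $J$.

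    (a) {\em Some class contains a number of defectives outside $\mu \pm \Delta^{7/4}$, or the defectives outnumber the used labels by at least $J$.} Leaving out the given item, the count in a class is binomial, and its mean lies in $[\mu-1,\mu]$ because $k \ge K^2$. By the Chernoff bound, the first alternative has probability $e^{-\Omega(\Delta^{3/2})}$. If the block has at most $2K$ defectives, each repeats an earlier label with probability at most $2e^{-R\Delta}$. So $J$ repetitions have probability at most $(4Ke^{-R\Delta})^J$.

    (b) {\em Two labels share more than $r_0 = \lceil \Delta/\sqrt{\log\Delta}\rceil$ tests.} A word meets $O(\Delta)$ layers, each of size $\Omega(\Delta^2)$. For one pair, the probability is thus at most $(O(1/\Delta))^{r_0} = e^{-\omega(\Delta)}$, and there are $e^{O(\Delta)}$ pairs.

    For (c) and (d), condition on the blocks and labels picked by the items, and suppose that (a) does not occur. The layers, including their outcomes, are then independent. We use the following approximation.
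    \begin{itemize}
        \item[(P)] Fix a layer and at most $J$ distinct labels that use it. Up to $o(1)$ in total variation, these labels occupy distinct tests, and the numbers of defectives with other labels in these tests, counted by test and by class, are independent Poisson variables. For each class using the layer, the mean is $\nu/\Delta$ in a ring layer and $\nu_0$ in a seed layer.
    \end{itemize}
    Indeed, in a layer of size $\ell = \Omega(\Delta^2)$, the fixed labels meet each other or another repeated label with probability $O(J^2/\ell)$. The remaining $O(\ell)$ used labels are placed independently, so Poisson approximation costs $O(\ell (J/\ell)^2)$. Adjusting the means costs $O(J\Delta^{-1/4})$.

    (c) {\em There are $J$ labels, each used exactly once, with $\Sigma(x) < (R+4\delta)\Delta$.} Fix $J$ labels that are used once. Under the Poisson law in (P), the terms of their statistics are independent. By Lemma \ref{lem:chain}(i), a statistic of class $t > \Delta$ then has mean $\sum_r D_{\tau_r} = (I(\nu)/\nu + o(1))\Delta \ge (R+5\delta)\Delta$. The same lower bound holds for $t \le \Delta$ by the choice of $\kappa$. Since the terms are bounded, (P) changes an exponential moment by a factor $1+o(1)$ in each of the $O(J\Delta)$ layers involved. Each statistic has at most $\kappa\Delta$ terms, so Hoeffding's lemma \cite{Bou13} shows that all $J$ statistics are below $(R+4\delta)\Delta$ with probability at most
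    \begin{equation*}
        \exp\Big( -\lambda J\delta\Delta + \tfrac12\lambda^2\Gamma^2\kappa J\Delta + o(\Delta) \Big) = \exp\Big( -\frac{\delta^2 J\Delta}{2\kappa\Gamma^2} + o(\Delta) \Big), \qquad \lambda = \frac{\delta}{\kappa\Gamma^2}.
    \end{equation*}
    There are at most $(2K)^J = e^{o(\Delta)}$ choices of the labels.

    (d) {\em There are $J$ unused labels with $\Sigma(x) > (R+2\delta)\Delta$.} Fix a class and a layer that contributes a term $g$ to its statistic. Consider the average of $e^{g}$ over the tests of this layer. Its mean is $1+o(1)$, by (P) and the identity $\sum_y W_m^\tau(y)e^{g_\tau(m,y)} = 1$. If the layer has size $\ell$, the average is a function of $O(\ell)$ independent variables, namely the positions of the used labels and one noise variable per test. Each of them changes it by $O(1/\ell)$. By the bounded differences inequality \cite{Bou13}, all such averages are at most $e^{\delta/(2\kappa)}$, except with probability $e^{-\Omega(\Delta^2)}$.

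    Condition on used words and outcomes for which this holds. The unused words are still independent and uniform, so each has $\EE[e^{\Sigma(x)}] \le e^{\delta\Delta/2}$. The expected number with $\Sigma(x) > (R+2\delta)\Delta$ is at most $2Ke^{-3\delta\Delta/2} \le e^{-\delta\Delta}$. By independence, there are $J$ of them with probability at most $e^{-J\delta\Delta}$.

    {\em Step 5: Errors do not spread.} Suppose that none of (a)--(d) occurs. Call a label {\em unreliable} if it is used more than once, or is of the kind described in (c) or (d). There are at most $3J$ unreliable labels. We claim that every other label is listed if and only if it is used. Suppose this holds for the classes before that of $x$. Then a term of $\hat\Sigma(x)$ can differ from that of $\Sigma(x)$ only at a test shared with another unreliable label. Hence $|\hat\Sigma(x) - \Sigma(x)| \le 6\Gamma Jr_0 < \delta\Delta$, and the claim follows by induction.

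    Now let $x$ be the label of the given item. Define $\Lambda^*$ as in \eqref{eq:score}, with $\hat N_i$ replaced by the number $N_i$ of defectives in test $i$ whose label is not $x$. The same argument gives $|\Lambda - \Lambda^*| \le 6\Gamma Jr_0 = o(\Delta)$.

    {\em Step 6: The exponential moments.} Condition again on the items' choices, outside (a). The terms of $\Lambda^*$ are independent, and by (P), each $N_i$ is within $o(1)$ of $\Poi(\nu)$. On $\Dc^c$, the outcome $Y_i$ has law $W_{N_i}$ if the item is non-defective, and $W_{N_i+1}$ if it is defective. For binary-input models, the latter also holds on $\Dc$. Since
    \begin{equation*}
        \sum_y W_m(y) e^{(1-s)g_0(m,y)} = \sum_y W_{m+1}(y)e^{-sg_0(m,y)} = \sum_y W_{m+1}(y)^{1-s}W_m(y)^s,
    \end{equation*}
    both conditional exponential moments of $\Lambda^*$ equal $(e^{-\psi}+o(1))^\Delta$. We always have $|\Lambda| \le \Gamma\Delta$. Hence, averaged over the codebook, the two required expectations are at most $e^{-\psi\Delta + o(\Delta)} + e^{(\Gamma - c_0J)\Delta}$. This is $e^{-\psi\Delta + o(\Delta)}$ once $J$ is a large enough constant.

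    By Markov's inequality, with probability at least $\frac13$ over the codebook, neither expectation exceeds three times its average. Outside (b) the words are distinct, so a suitable codebook exists. By symmetry, it serves all items and all $S$.
\end{proof}

\subsection{Asymptotic Analysis}

Both of our decoders accept an item when its score exceeds $(b-a)\log p$. We will use the identities
\begin{equation}
    w(s) + (1-s)(b-a) = b, \qquad w(s) - s(b-a) = a. \label{eq:identities}
\end{equation}
By \eqref{eq:ab} and Markov's inequality, $\pe \to 0$ provided that, for some $\epsilon > 0$,
\begin{equation}
    \PP[j \in \hat S \,|\, j \notin S] = O(p^{-b-\epsilon}), \qquad \PP[j \notin \hat S \,|\, j \in S] = O(p^{-a-\epsilon}). \label{eq:goal}
\end{equation}

\begin{thm} \label{thm:ach} {\em (Achievability of $c^*$)}
    Suppose that the model is binary-input, or that $a \le b$. For every $\eta > 0$, there are a design with i.i.d.~columns and $n \le (1+\eta)c^*k\log p$ tests, and a separate decoder, such that $\pe \to 0$. Each decision reads $O(\log^5 p)$ outcomes, and all $p$ decisions together take $O(np^{b+\eta} + p\log p)$ operations.
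\end{thm}
\begin{proof}
    Choose $c \in (c^*,(1+\eta)c^*)$, and then $(\nu,s)$ with $cI(\nu) > b$ and $c\nu\psi > w(s)$. For small $\epsilon \in (0,\eta)$, we have $R := \frac{b+\epsilon}{c\nu} < \frac{I(\nu)}{\nu}$ and $c\nu(\psi-\epsilon) \ge w(s)+\epsilon$. Use one stage from Theorem \ref{thm:block} with $\Delta = \lceil c\nu\log p\rceil$. It has at most $(1+\epsilon+o(1))ck\log p$ tests, which is within the claimed bound for small $\epsilon$.

    We have $\PP[\Dc] \le p^{-b-\epsilon}$, and the right-hand sides of \eqref{eq:mgf0} and \eqref{eq:mgf1} are at most $p^{-w(s)-\epsilon}$. By Markov's inequality and \eqref{eq:identities}, a non-defective is accepted with probability at most $p^{-b-\epsilon} + \PP[\Dc]$. A defective is rejected with probability at most $p^{-a-\epsilon} + \PP[\Dc]$, and the last term is absent for binary-input models. This proves \eqref{eq:goal}. The complexity bounds follow from $n_0 = O(\Delta^5)$ and $B|\Cc|\Delta = O(np^{b+\epsilon})$.
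\end{proof}

The next decoder has the same additive form as the rule of \cite{Mal80,Sca18}, with a block of constant size in place of a single test.

\begin{thm} \label{thm:fast} {\em (Logarithmic time per item)}
    For every model and every $\eta > 0$, there are a design with i.i.d.~columns and $n \le (1+\eta)\cfast k\log p$ tests, and a separate decoder, such that $\pe \to 0$. Each decision reads $O(\log p)$ outcomes, and thresholds a sum of $O(\log p)$ entries of a table whose size does not depend on $p$.
\end{thm}
\begin{proof}
    Take $(\nu,s)$ nearly attaining $\cfast$, and let $F = \min\{sI(\nu)/\nu,\psi\}$. Apply Theorem \ref{thm:block} with a small $\epsilon$, with $R = I(\nu)/\nu - \epsilon$, and with a large constant $\Delta$. Let $\Lambda'$ be $\Lambda$ clipped to the interval $[-\frac{s}{1-s}R\Delta, R\Delta]$. For a non-defective and a defective item, respectively,
    \begin{align}
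        \EE[e^{(1-s)\Lambda'}] &\le e^{-(\psi-\epsilon)\Delta} + e^{-sR\Delta} + e^{-R\Delta}e^{(1-s)R\Delta}, \\
        \EE[e^{-s\Lambda'}] &\le e^{-(\psi-\epsilon)\Delta} + e^{-sR\Delta} + e^{-R\Delta}e^{\frac{s^2}{1-s}R\Delta}. \label{eq:clip}
    \end{align}
    The second terms account for clipping, and the third terms for $\Dc$. The third term of \eqref{eq:clip} is absent for binary-input models, and is at most $e^{-sR\Delta}$ if $s \le \frac12$. So both expectations are at most $3e^{-(F-\epsilon)\Delta} \le e^{-(F-2\epsilon)\Delta}$.

    Use $L = \big\lceil \frac{(w(s)+\epsilon)\log p}{(F-2\epsilon)\Delta} \big\rceil$ independent stages with the same codebook, and let the score of an item be the sum of its $L$ values of $\Lambda'$. These values are independent given $S$, so the exponential moments of the sum are at most $p^{-w(s)-\epsilon}$. Markov's inequality and \eqref{eq:identities} give \eqref{eq:goal}. The number of tests is
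    \begin{equation*}
        LBn_0 \le (1+\epsilon+o(1))\frac{w(s)+\epsilon}{\nu(F-2\epsilon)}\,k\log p,
    \end{equation*}
    and $\Lambda'$ is a function on the set $\Cc \times \Yc^{n_0}$, which has constant size.
\end{proof}

\subsection{Applications to Specific Models} \label{sec:examples}

\noindent{\bf \underline{General models}:} We first identify a range in which only the capacity matters.

\begin{cor} \label{cor:general} {\em (Capacity is achievable)}
    For every model, there is $\theta_0 \in (0,1]$ such that $c^* = b/C$ whenever $a \le \theta_0 b$. Moreover, $\cfast \le (b + O(a))/C$, with an implied constant depending only on the model. In particular, $\cfast = c^* = b/C$ when $a = 0$.
\end{cor}
\begin{proof}
    Since $w(s) \ge sb$, we have $b/C \le c^* \le \cfast$. Take $\nu$ with $I(\nu) = C$. By Lemma \ref{lem:chain}(ii), there is $s \le \frac12$ with $\nu\psi > sC$. Then $w(s)/(\nu\psi) \le b/C$ for small $a/b$, and $\cfast \le w(s)/(sC)$ for all $a,b$.
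\end{proof}

\noindent{\bf \underline{Noiseless model}:} With $q = e^{-\nu}$, we have $I(\nu) = H_2(q)$ and $\nu\psi(\nu,s) = \log q \cdot \log(1-q)$. Both are largest at $q = \frac12$. Optimizing over $s$ gives the following.

\begin{cor} \label{cor:noiseless} {\em (Noiseless model)}
    Without noise,
    \begin{equation}
        c^* = \max\bigg\{ \frac{b}{\log 2}, \frac{\min\{a,b\}}{(\log 2)^2} \bigg\}, \qquad \cfast = \frac{\min\{b,\ b\log 2 + a(1-\log 2)\}}{(\log 2)^2}.
    \end{equation}
\end{cor}

For exact recovery, $\cfast$ is below the COMP constant $1/(\log 2)^2$ for every $\theta$, and $c^*$ equals the joint decoding optimum of \cite{Coj20} for $\theta \ge \log 2$. With false positives only, $c^*$ equals the optimum over all non-adaptive designs and decoders \cite{McM25} for every $\theta$. \medskip

\noindent{\bf \underline{Symmetric noise model}:} For crossover probability $\rho \in (0,\frac12)$, we have $C = \log 2 - H_2(\rho)$ and
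\begin{align}
    I(\nu) &= H_2\big(\rho + (1-2\rho)q\big) - H_2(\rho), \\
    \psi(\nu,s) &= -\log\Big( 1 - q + q\big( \rho^s(1-\rho)^{1-s} + \rho^{1-s}(1-\rho)^s \big) \Big).
\end{align}
By Corollary \ref{cor:general}, the decoder of Theorem \ref{thm:fast} achieves partial recovery with $(1+\eta)k\log(p/k)/C$ tests. For $\rho = 0.11$, the choice $q = \frac12$, $s = \frac15$ shows that $(1+\eta)k\log p/C$ tests suffice in Theorem \ref{thm:ach} for exact recovery when $\theta \le 0.079$.

\section{Converse Results} \label{sec:conv}

Fix any column law $Q$ and any separate decoder; all error terms below are uniform over these choices. List the defectives in random order as $j_1,\dotsc,j_k$, and let $\xi = (\xi_1,\dotsc,\xi_k)$ be their columns. These columns are i.i.d.~with law $Q$, and $(\xi,\Yv)$ is independent of $(j_1,\dotsc,j_k)$. We call $T \subseteq \{1,\dotsc,k\}$ {\em accepted} if $j_v \in \hat S$ for all $v \in T$.

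\subsection{Initial Change-of-Measure Bound}

Define the average acceptance probability of a fresh column, and its permitted level, by
\begin{equation}
    f(\yv) = \frac1p\sum_{j=1}^p Q\{x : \phi_j(x,\yv) = 1\}, \qquad \varepsilon_p = \frac{(\dpos+1)\log p}{p} = p^{-b+o(1)}.
\end{equation}

\begin{lem} \label{lem:com} {\em (Accepted sets have large information density)}
    For every model, the following hold.

    (i) The probability that decoding succeeds and $f(\Yv) > \varepsilon_p$ tends to zero.

    (ii) For each $T$, fix a conditional law $V_T(\yv\,|\,\xi_{T^c})$. With probability $1-o(1)$, either decoding fails, or every non-empty accepted set $T$ satisfies
    \begin{equation}
        \imath_T := \log\frac{P(\Yv\,|\,\xi)}{V_T(\Yv\,|\,\xi_{T^c})} > |T|\log\frac{|T|}{2ek\varepsilon_p\log p}. \label{eq:density}
    \end{equation}
\end{lem}
\begin{proof}
    (i) Since $S$ and $\Yv$ are independent, the defectives contribute more than half of the sum defining $f(\Yv)$ with probability at most $2k/p$. Suppose that they do not, and that $f(\Yv) > \varepsilon_p$. Given $(S,\Yv)$, the number of false positives is a sum of independent Bernoulli variables with mean at least $\frac12(\dpos+1)\log p$. By Chebyshev's inequality, it exceeds $\dpos$ with probability $1-o(1)$.

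    (ii) Let $\Ac_T$ be the event that $T$ is accepted and $f(\Yv) \le \varepsilon_p$. Let $\tilde\PP$ be the law under which $\Yv$ is instead drawn from $V_T$. Under $\tilde\PP$, the pairs $(j_v,\xi_v)$ with $v \in T$ are independent of $\Yv$. Revealing them one at a time, each is accepted with conditional probability at most $\frac{p}{p-k}f(\Yv)$. Thus
    \begin{equation}
        \tilde\PP[\Ac_T] \le (2\varepsilon_p)^{|T|}, \label{eq:tilde}
    \end{equation}
    and $\PP[\Ac_T \cap \{\imath_T \le \gamma\}] \le e^\gamma(2\varepsilon_p)^{|T|}$ for every $\gamma$. Take $\gamma$ to be the right-hand side of \eqref{eq:density}. Using $\binom kt \le (ek/t)^t$, the sum over non-empty $T$ is at most $\sum_{t \ge 1}(\log p)^{-t} = o(1)$. Together with (i), this proves the claim.
\end{proof}

\begin{thm} \label{thm:weak} {\em (Converse for general models)}
    Suppose that $k - \dneg = \Omega(k)$. For every model, every design with i.i.d.~columns and every separate decoder,
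    \begin{equation}
        \pe \ge 1 - \frac{n(C+o(1))}{b(k-\dneg)\log p} - o(1).
    \end{equation}
\end{thm}
\begin{proof}
    Let $\Ac$ be the union of the events $\Ac_T$ over $|T| = k-\dneg$. Lemma \ref{lem:com}(i) gives $\PP[\Ac] \ge 1-\pe-o(1)$. If $\Yv$ is instead drawn independently from its marginal law, then \eqref{eq:tilde} gives $\tilde\PP[\Ac] \le 2^k(2\varepsilon_p)^{k-\dneg}$. By data processing,
    \begin{equation*}
        \PP[\Ac]\,(b-o(1))(k-\dneg)\log p \le I(\xi;\Yv) + \log 2 \le \sum_{i=1}^n I(N_i;Y_i) + \log 2,
    \end{equation*}
    where the number $N_i$ of defectives in test $i$ is binomial. If $\EE N_i \le k^{1/4}$, then $N_i$ is within $k^{-1/2}$ of a Poisson variable in total variation, and $I(N_i;Y_i) \le C+o(1)$ because $\Yc$ is finite. Otherwise, $I(N_i;Y_i) = o(1)$ because $W_m$ converges.
\end{proof}

\subsection{Masking Bounds} \label{sec:masking}

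In this subsection, the model is binary-input and $a > 0$. The second term of $c^*$ comes from defectives whose tests are mostly covered by other defectives, and whose remaining outcomes are misleading. We need a lower bound on the probability of this event that holds for every $Q$.

Let $\Yc_0$ be the intersection of the supports of $W_0$ and $W_1$. If $\Yc_0 \neq \emptyset$, define for $s \in [0,1]$
\begin{equation}
    u(s) = -\log\sum_{y \in \Yc_0} W_1(y)^{1-s}W_0(y)^s = \min_V \big\{ (1-s)D(V\|W_1) + sD(V\|W_0) \big\}, \label{eq:u}
\end{equation}
where $V$ ranges over the laws on $\Yc_0$. This function is smooth, concave, and positive on $(0,1)$. If $\Yc_0 = \emptyset$, set $u \equiv \infty$, with $0 \cdot \infty = 0$. With $q = e^{-\nu}$, we have $\psi(\nu,s) = -\log(1-q+qe^{-u(s)})$. For $q \in (0,1)$, let
\begin{equation}
    h(q) = \max_{s \in [0,1]} \frac{-\log(1-q+qe^{-u(s)})}{w(s)}, \qquad G(q) = h(q)\log\frac1q, \label{eq:hG}
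\end{equation}
and let $G(0) = G(1) = 0$. The first lemma shows that nothing is gained from tests of unequal density. It is proved in Appendix \ref{app:concave}.

\begin{lem} \label{lem:concave} {\em (Concavity)}
    The function $G$ is concave on $[0,1]$.
\end{lem}

The second lemma shows that nothing is gained from correlations between tests. It uses Harris' inequality: non-negative increasing functions $F_i$ of independent random variables satisfy $\EE\prod_i F_i \ge \prod_i \EE F_i$. This bounds exponential moments from below, and we convert it into a tail bound by splitting the tests into groups.

\begin{lem} \label{lem:tail} {\em (Lower tail under positive correlation)}
    Let $U = \sum_i E_i$, where the $E_i$ are finitely many $\{0,1\}$-valued decreasing functions of independent random variables, with means $q_i \in (0,1)$. Suppose that $\sum_i h(q_i) \le (1-\eta)\log p$ for a fixed $\eta > 0$. Then there is an integer $0 \le t = O(\log p)$ such that
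    \begin{equation}
        \log\PP[U \le t] + \min_{s \in [0,1]}\big\{ w(s)\log p - tu(s) \big\} \ge \big(\eta\min\{a,b\} - o(1)\big)\log p.
    \end{equation}
    The error terms do not depend on the family $(E_i)$.
\end{lem}
\begin{proof}
    If $\Yc_0 = \emptyset$, take $t = 0$ and use $\PP[U=0] \ge \prod_i(1-q_i)$. Assume that $\Yc_0 \ne \emptyset$.

    Taking $s = \frac12$ in \eqref{eq:hG} shows that $h(q) = \Omega(q)$, so $\sum_i q_i = O(\log p)$. Split the indices into $O(\sqrt{\log p})$ groups $g$ whose sums $U_g$ have mean at most $\sqrt{\log p}$. Let $t_0 = \lceil 2\sqrt{\log p}\rceil$, so that $\PP[U_g > t_0] \le \PP[U_g \le t_0]$ by Markov's inequality. Then
    \begin{equation}
        \prod_{i \in g}\big(1-q_i+q_ie^{-u(s)}\big) \le \EE\big[e^{-u(s)U_g}\big] \le (t_0+2)\max_{0 \le t_g \le t_0}\PP[U_g \le t_g]e^{-t_gu(s)}, \label{eq:group}
    \end{equation}
    where the first step is Harris' inequality. For a vector $\tv = (t_g)$ with entries in $\{0,\dotsc,t_0\}$, define
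    \begin{equation*}
        F_\tv(s) = w(s)\log p + \sum_g\big( \log\PP[U_g \le t_g] - t_gu(s) \big), \qquad F(s) = \max_\tv F_\tv(s).
    \end{equation*}
    Each $F_\tv$ is finite, smooth and convex. By \eqref{eq:group} and \eqref{eq:hG},
    \begin{equation*}
        F(s) \ge w(s)\Big(\log p - \sum_i h(q_i)\Big) - o(\log p) \ge \big(\eta\min\{a,b\} - o(1)\big)\log p.
    \end{equation*}

    Let $s^*$ minimize $F$ on $[0,1]$. The vectors $\tv$ attaining $F(s^*)$ form a product set. If $s^* < 1$, one of them has $F_\tv'(s^*) \ge 0$, and if $s^* > 0$, one of them has $F_\tv'(s^*) \le 0$. Changing one coordinate changes this derivative by $O(t_0)$. When $s^*$ is interior, we pass between these two vectors one coordinate at a time, and find one with $|F_\tv'(s^*)| = O(t_0)$. So in all cases, some maximizing $\tv$ satisfies $F_\tv'(s^*)(s-s^*) \ge -O(t_0)$ on $[0,1]$. By convexity, $\min_s F_\tv(s) \ge F(s^*) - O(t_0)$.

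    Finally, let $t = \sum_g t_g$. Harris' inequality gives $\PP[U \le t] \ge \prod_g\PP[U_g \le t_g]$, which proves the lemma.
\end{proof}

\subsection{Asymptotic Analysis}

\begin{thm} \label{thm:strong} {\em (Strong converse)}
    Consider a binary-input model with $\dneg = o(k)$, and suppose that $n \le (1-\eta)c^*k\log p$ for a fixed $\eta \in (0,1)$. Then $\pe \to 1$ for every design with i.i.d.~columns and every separate decoder.
\end{thm}
\begin{proof}
    By adding empty tests, we may assume that $n = \lfloor(1-\eta)c^*k\log p\rfloor$. We show that with probability $1-o(1)$, success would violate \eqref{eq:density} for one of two fixed choices of the laws $V_T$.

    {\em Step 1: Removing dense tests and heavy columns.} Call a test {\em sparse} if a column with law $Q$ contains it with probability at most $(\log^3 p)/k$. Call a column {\em heavy} if it contains more than $d = \log^5 p$ sparse tests. By Markov's inequality, a column is heavy with probability $O(1/\log p)$.

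    Reveal the first $\lceil k/\log p\rceil$ columns of $\xi$, and the positions and values of the heavy columns among the rest. Call a test {\em live} if no revealed column contains it. The probability that some non-sparse test is live is at most $ne^{-\log^2 p}$. Hence, with probability $1-o(1)$, all live tests are sparse and $k_1 = k(1-o(1))$ columns remain hidden. We condition on revealed data with these properties.

    From now on, we restrict the hidden columns to the live tests. They are i.i.d., with a law that we call $Q'$, and each has at most $d$ tests. A live test $i$ belongs to such a column with probability $\pi_i \le 2(\log^3 p)/k$. By the Chernoff bound, with probability $1-o(1)$ each live test lies in at most $d$ hidden columns.

    Let $\lambda = k_1 - k_1^{2/3}$. Set $q_i = e^{-\lambda\pi_i}$ for live tests and $q_i = 0$ for the others, and let $\bar q = \frac1n\sum_i q_i$. The fraction $\hat q$ of tests containing no defective has mean $\bar q + o(1)$. One hidden column changes it by at most $d/n$, so the bounded differences inequality gives $\hat q - \bar q \to 0$ in probability.

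    Write $\mathcal I(q) = I(\log\frac1q)$, with $\mathcal I(0) = \mathcal I(1) = 0$. We distinguish two cases, according to whether
    \begin{equation}
        n\,\mathcal I(\bar q) \le (1-\eta)bk\log p. \label{eq:case1}
    \end{equation}

    {\em Step 2: The case that \eqref{eq:case1} holds.} Let $P_q = qW_0 + (1-q)W_1$, and let every $V_T$ be the uniform mixture of the product laws $P_q^n$ over $q \in \{0,\frac1n,\dotsc,1\}$. With $N_i$ the number of defectives in test $i$,
    \begin{equation*}
        \imath_T \le \log(n+1) + \sum_{i=1}^n\log\frac{W_{N_i}(Y_i)}{P_{\hat q}(Y_i)}.
    \end{equation*}
    Given $\xi$, the terms are independent and $O(\log n)$ in absolute value, and their sum has mean $n\mathcal I(\hat q)$. By Chebyshev's inequality and the uniform continuity of $\mathcal I$, with probability $1-o(1)$ we have $\imath_T \le (1-\eta/2)bk\log p$ for all $T$. Success provides an accepted set of size $k - o(k)$, for which the right-hand side of \eqref{eq:density} is $(b-o(1))k\log p$. This is the required violation.

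    {\em Step 3: A misleading pattern.} For the rest of the proof, suppose that \eqref{eq:case1} fails. Then $\bar q \in (0,1)$ and $c^* > b/\mathcal I(\bar q) \ge b/C$, so $a > 0$ by Corollary \ref{cor:general}. The definition of $c^*$ gives $c^* \le \max\{b/\mathcal I(\bar q), 1/G(\bar q)\}$, and hence $G(\bar q) \le 1/c^*$. For $x \sim Q'$, Lemma \ref{lem:concave} yields
    \begin{equation*}
        \EE\sum_{i \in x}h(q_i) = \frac1\lambda\sum_{i=1}^n G(q_i) \le \frac{nG(\bar q)}{\lambda} \le (1-\eta+o(1))\log p.
    \end{equation*}
    By Markov's inequality, $\sum_{i \in x}h(q_i) \le (1-\eta/2)\log p$ with probability at least $\eta/3$.

    Extend the hidden columns to an infinite i.i.d.~sequence, and let $\Pi$ consist of its first $\Poi(\lambda)$ members. This is a Poisson process with intensity $\lambda Q'$, and with probability $1-o(1)$ it contains only actual hidden columns. Let $U$ count the tests of an independent column $x \sim Q'$ that lie in no column of $\Pi$. The indicator that $\Pi$ misses a live test $i$ has mean $q_i$, and is a decreasing function of the independent multiplicities of the columns in $\Pi$. So Lemma \ref{lem:tail} applies to each $x$ with $\sum_{i \in x}h(q_i) \le (1-\eta/2)\log p$.

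    The lemma returns one of $O(\log p)$ values of $t$, so some value is returned with probability $\Omega(1/\log p)$. Fix this $t$, and let $\sigma = \PP[U \le t]$, where the probability is over both $x$ and $\Pi$. With $\delta = \eta\min\{a,b\}/7$, for large $p$ we have
    \begin{equation*}
        \log\sigma + \min_s\{w(s)\log p - tu(s)\} \ge 3\delta\log p.
    \end{equation*}
    Suppose that $t \ge 1$, so that $\Yc_0 \ne \emptyset$. By \eqref{eq:u} and the minimax theorem, there is a law $V$ on $\Yc_0$ with $\sigma e^{-tD(V\|W_1)} \ge p^{3\delta-a}$ and $\sigma e^{-tD(V\|W_0)} \ge p^{3\delta-b}$. For $1 \le r \le t$, let $\Tc_r \subseteq \Yc_0^r$ be a type class whose type is within $1/r$ of $V$ in each coordinate. For $m \in \{0,1\}$, its probability $\alpha_{m,r} = W_m^{\otimes r}(\Tc_r)$ is at least $e^{-rD(V\|W_m)}(r+1)^{-O(1)}$. Let $\Tc_0$ consist of the empty sequence, so that $\alpha_{m,0} = 1$. Whether or not $t = 0$, we obtain
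    \begin{equation}
        \sigma\alpha_{1,r} \ge p^{2\delta-a}, \qquad \sigma\alpha_{0,r} \ge p^{2\delta-b} \qquad (0 \le r \le t). \label{eq:pattern}
    \end{equation}

    {\em Step 4: Many defectives show this pattern.} Within a family of columns, call a test {\em private} to a column if that column is the only one containing it. Let $Z(\Pi)$ count the columns of $\Pi$ with at most $t$ private tests. The Mecke equation and the Poincar\'e inequality for Poisson processes \cite{Las17} give
    \begin{equation*}
        \EE Z = \lambda\sigma, \qquad \mathrm{Var}[Z] \le \lambda\,\EE\big[(Z(\Pi+x) - Z(\Pi))^2\big] = \EE\sum_{x' \in \Pi}\big(Z(\Pi) - Z(\Pi-x')\big)^2.
    \end{equation*}
    Removing a column $x'$ can only create private tests for the others, and it does so for at most $d$ of them. Each difference in the last sum thus lies in $[0,d+1]$. Moreover, a counted column can cease to be counted only on removing that column itself, or the sole other occupant of one of its tests. So the differences sum to at most $(d+1)Z$, and $\mathrm{Var}[Z] \le (d+1)^2\EE Z$. By \eqref{eq:pattern} and $a \le \theta$, we have $\EE Z \ge p^{2\delta-o(1)}$. Hence $Z \ge \lambda\sigma/2$ with probability $1-o(1)$.

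    Adding the remaining hidden columns does not create private tests for the columns of $\Pi$. Also, with probability $1-o(1)$ each hidden column meets at most $d^2$ others. We can therefore select, from $\xi$ alone, a value $r \le t$ and $k\sigma p^{-o(1)}$ pairwise disjoint hidden columns with exactly $r$ private tests each. The outcomes of these private tests are independent with law $W_1$. By the Chernoff bound and \eqref{eq:pattern}, with probability $1-o(1)$ at least $k\sigma\alpha_{1,r}p^{-o(1)}$ selected columns have their private outcomes in $\Tc_r$.

    By \eqref{eq:ab} and \eqref{eq:pattern}, $\dneg+1 \le k\sigma\alpha_{1,r}p^{-2\delta+o(1)}$. If decoding succeeds, the accepted ones among these columns thus form a non-empty set $T$ with
    \begin{equation}
        |T| \ge k\sigma\alpha_{1,r}p^{-\delta}. \label{eq:sizeT}
    \end{equation}

    {\em Step 5: The violation.} For each $T$, let $V_T$ be the law of the outcomes when only the columns $\xi_{T^c}$ are defective. For the set just found, disjointness implies that deleting $T$ empties exactly its private tests. All sequences in $\Tc_r$ have the same likelihood ratio $\alpha_{1,r}/\alpha_{0,r}$. By \eqref{eq:pattern} and \eqref{eq:sizeT},
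    \begin{equation*}
        \imath_T = |T|\log\frac{\alpha_{1,r}}{\alpha_{0,r}} \le |T|\log\big(\sigma\alpha_{1,r}p^{b-2\delta}\big) \le |T|\log\frac{|T|\,p^{b-\delta}}{k}.
    \end{equation*}
    Since $\varepsilon_p = p^{-b+o(1)}$, this violates \eqref{eq:density}.

    Neither choice of $(V_T)$ depends on the conditioning in Step 1. Averaging over the revealed data, and applying Lemma \ref{lem:com}(ii) to both choices, we conclude that the success probability tends to zero.
\end{proof}

\subsection{Application to Specific Models}

\noindent{\bf \underline{Binary-input models}:} Theorems \ref{thm:ach} and \ref{thm:strong} give a sharp threshold at $c^*k\log p$. In particular, the values of $c^*$ in Section \ref{sec:examples} are optimal. For noiseless exact recovery, the threshold is $\max\{k\log_2 p,\, k\log k/(\log 2)^2\}$. Thus, separate decoding with i.i.d.~columns needs asymptotically more tests than joint decoding precisely when $\theta < \log 2$. \medskip

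\noindent{\bf \underline{Other noise models}:} Suppose that $a \le \theta_0 b$ and $\dneg = o(k)$. By Theorem \ref{thm:ach}, Corollary \ref{cor:general} and Theorem \ref{thm:weak}, the optimal constant for $\pe \to 0$ is $b/C$.

This cannot be strengthened to a strong converse in general. Consider the model $Y = \one\{N = 1\}$, for which $C = H_2(1/e) < \log 2$, and let $\dpos = \dneg = \lfloor k/\log k\rfloor$, so that $c^* = b/C$. Let each column be all-ones with probability $1/k$. Otherwise, draw it from the noiseless design of Theorem \ref{thm:ach} for $k-1$ defectives. With probability $1/e + o(1)$, exactly one defective has an all-ones column, and the outcomes are then the complements of the noiseless outcomes for the other defectives. Let the decoder reject all-ones columns, and otherwise apply the noiseless rule to the complemented outcomes. By \eqref{eq:goal}, it succeeds with probability at least $1/e - o(1)$, using only $(1+\eta)bk\log p/\log 2$ tests.

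\section{Conclusion}

We have found the threshold of separate decoding for all designs with i.i.d.~columns and all binary-input models, under exact and partial recovery. The factor $\log 2$ in \cite{Sca18} is a cost of the Bernoulli design, and correlations within blocks of constant size already remove it for partial recovery.

Two questions remain open. First, for models that are not binary-input, our upper and lower bounds need not meet when $a/b$ is large. Second, we do not know whether $c^*$ can be attained by reading only $O(\log p)$ outcomes per item when $\cfast > c^*$. The results are also purely asymptotic. The blocks in Theorem \ref{thm:fast} have constant but very large size, and it would be of practical interest to find small blocks that recover part of the gain.

\appendices

\section{Proof of Lemma \ref{lem:chain}} \label{app:chain}

(i) Let $\Phi(\tau) = \EE\, H(W_A^\tau)$ with $A \sim \Poi(\nu-\tau)$. This function is continuous on $[0,\nu]$, and $\Phi(\nu) - \Phi(0) = H(Y) - H(Y|N) = I(\nu)$. For $\tau > 0$, the support of $W_m^\tau$ does not depend on $\tau$, and $\partial_\tau W_m^\tau = W_{m+1}^\tau - W_m^\tau$. Hence
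\begin{equation*}
    \partial_\tau H(W_m^\tau) = D(W_{m+1}^\tau\|W_m^\tau) + H(W_{m+1}^\tau) - H(W_m^\tau).
\end{equation*}
By data processing, this divergence is at most that between $1+Z$ and $Z \sim \Poi(\tau)$, which equals $\EE\log\frac{Z+1}{\tau} \le \log(1+\frac1\tau)$. We may therefore differentiate $\Phi$ term by term on $(0,\nu)$. Differentiating the law of $A$ contributes $-\EE[H(W_{A+1}^\tau) - H(W_A^\tau)]$, so $\Phi'(\tau) = D_\tau$.

(ii) The log-sum inequality gives $D(W^\tau_{m+1}\|W_m^\tau) \le \EE\,D(W_{m+Z+1}\|W_{m+Z})$, and so $D_\tau \le D_0$. Suppose that equality holds for some $\tau \in (0,\nu)$. Then $D_0$ is finite, and equality holds at $m = 0$. This means that for each $y$, there is $\lambda_y$ with $W_j(y) = W_0(y)\lambda_y^j$ for all $j$. Summing over $y$ for $j = 1,2$ shows that $\lambda_y$ has mean one and variance zero under $W_0$. All the $W_j$ are then equal, contrary to assumption. By (i), it follows that $I(\nu) < \nu D_0$.

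Finally, $\psi(\nu,s)/s$ is the R\'enyi divergence of order $1-s$ between the laws of $(N,Y)$ with $Y \sim W_{N+1}$ and with $Y \sim W_N$. As $s \to 0$, it tends to their KL divergence $D_0$, whether or not this is finite \cite{Erv14}. \hfill$\square$

\section{Proof of Lemma \ref{lem:concave}} \label{app:concave}

Since $G \ge 0$, it suffices to prove concavity on $(0,1)$. If $\Yc_0 = \emptyset$, then $G$ is a positive multiple of $\log q\cdot\log(1-q)$. The second derivative of this product is
\begin{equation*}
    \frac{1}{q^2}\log\frac{1}{1-q} + \frac{1}{(1-q)^2}\log\frac1q - \frac{2}{q(1-q)},
\end{equation*}
which is non-positive because $\log z \le z-1$.

Suppose now that $\Yc_0 \ne \emptyset$, and fix $q_0 \in (0,1)$. We construct a concave upper bound on $G$ that is tight at $q_0$. This shows that $G$ is an infimum of concave functions. We have
\begin{equation}
    -\log(1-q+qe^{-u(s)}) = \min_{r \in [0,1]}\{D_2(r\|q) + ru(s)\}, \label{eq:var}
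\end{equation}
with unique minimizer $r = qe^{-u(s)}/(1-q+qe^{-u(s)})$. The function $D_2(r\|q_0) + ru(s) - h(q_0)w(s)$ is continuous on $[0,1]^2$, convex in $r$ and concave in $s$. It therefore has a saddle point $(r_0,s_0)$, whose value is zero by \eqref{eq:hG}. Since $h(q_0)w(s_0) > 0$, we have $u(s_0) > 0$, and so $0 < r_0 < q_0$. With $\chi = D_2(r_0\|q_0)/r_0 > 0$, the saddle property gives $r_0(\chi + u(s)) \le h(q_0)w(s)$ for all $s$.

For $q \in (0,1)$, the ratio $D_2(r\|q)/r$ decreases strictly from $\infty$ to $0$ on $r \in (0,q)$. Let $r(q)$ be the point at which it equals $\chi$. Using $r(q)$ in \eqref{eq:var}, we obtain
\begin{equation*}
    G(q) \le \frac{h(q_0)}{r_0}\, r(q)\log\frac1q,
\end{equation*}
with equality at $q_0$. It remains to show that $r(q)\log\frac1q$ is concave. Write $r = r(q)$ and
\begin{equation*}
    \ell = \log\frac{1-r}{1-q}, \qquad v = e^\ell - 1, \qquad z = \frac{q}{1-q}, \qquad \zeta = \frac v\ell.
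\end{equation*}
Then $0 < v < z$, $1 \le \zeta \le 1+v$, and $\frac{r}{1-r} = \frac{z-v}{1+v}$. Along the curve, $D_2(r\|q) - \chi r$ has partial derivatives $-\ell/r$ in $r$ and $v/q$ in $q$. So $r$ is smooth, and
\begin{equation*}
    qr' = r\zeta, \qquad q\ell' = v + (z-v)\frac{1+v-\zeta}{1+v}, \qquad \frac{\mathrm d\zeta}{\mathrm d\ell} = \frac{1+v-\zeta}{\ell}.
\end{equation*}
Using $(1+v-\zeta)^2 \le v(1+v)$, it follows that
\begin{equation*}
    \frac{q^2r''}{r} = \zeta^2 - \zeta + q\zeta' = \zeta v + (z-v)\frac{(1+v-\zeta)^2}{\ell(1+v)} \le \zeta z.
\end{equation*}
Since $z\log\frac1q \le 1$, we conclude that
\begin{equation*}
    \Big(r\log\frac1q\Big)'' = \frac{r}{q^2}\Big( 1 - 2\zeta + \frac{q^2r''}{r}\log\frac1q \Big) \le \frac{r}{q^2}(1-\zeta) \le 0. \tag*{$\square$}
\end{equation*}

\end{document}
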